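\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}

\title[Heights and spherical codes]
{Uniform counting of points of bounded height and spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the number $N_{K,n}(t)$ of points of $K^n$ of
logarithmic Weil height at most $t$, where $K$ is a number field of
degree $d$. For a fixed field, Schanuel's theorem \cite{Sc} shows that
this number grows like a constant times $e^{(n+1)dt}$. We look for
bounds that hold for all fields and all heights at once.

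After the work of Schmidt \cite{Sch}, the best bounds of this kind that
we know of are those of Loher and Masser \cite{LM}. For $d\geq 2$ they
read
\begin{equation}\label{LM}
N_{K,1}(t)\leq 68\,(d\log d)\,e^{2dt},\qquad
N_{K,n}(t)\leq (1088\,d\log d)^n\,e^{(n+1)dt}.
\end{equation}
They leave two problems open. The first is the order of the factor
$d\log d$. If $w_K$ is the number of roots of unity in $K$, then
$N_{K,n}(0)=(w_K+1)^n$, and this only forces a factor of order
$d\log\log d$. The second is the exponent. It is correct as
$t\to\infty$, and one may ask whether it remains correct when $t$ is
small and fixed and $d\to\infty$, as it does for function fields.

We solve the first problem. Theorem \ref{uniform} states that, for
$d\geq3$ and an absolute constant $C$,
\begin{equation}\label{intro1}
N_{K,n}(t)\leq \max\{w_K+1,\ C(\log d)^{14}\}^n\ e^{(n+1)dt}.
\end{equation}
The maximal order of the best constant is therefore exactly
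$e^\gamma d\log\log d$. The second question has a negative answer.
Theorem \ref{quadratic} gives
\begin{equation}\label{intro2}
N_{K,1}(t)\leq t^{-4}\exp\big(C\,d\,t^2\log(1/t)\big),
\qquad 0<t\leq 1/400,
\end{equation}
so that, up to a logarithm, the exponent is at most quadratic in $t$. We
do not determine the true exponent for fixed small $t$, and we do not
claim that \eqref{intro2} is sharp.

Three earlier lines of work enter the proofs. One is the positivity of
the Green function of the projective line, combined with the product
formula, as in Baker \cite{Ba} and Favre--Rivera-Letelier \cite{FRL}.
There the Green function is summed over all pairs of points with equal
weights. Another is the linear programming method for codes \cite{DGS},
with the test polynomials of McEliece--Rodemich--Rumsey--Welch
\cite{MRRW} and Kabatiansky--Levenshtein \cite{KL}. Spherical codes were
applied to Diophantine counting by Helfgott and Venkatesh \cite{HV},
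with a sphere inside a Mordell--Weil space. Our sphere is built from the
archimedean places, and we use the test polynomials as weights on the
pairs of points. This gives \eqref{intro2}.

The third consists of the lower bounds for heights of Amoroso--David
\cite{AD} and Amoroso--Zannier \cite{AZ}. We need them only in
\eqref{intro1}, and only for $t<d^{-2/3}$. Such bounds are much stronger
than \eqref{intro2} when $t$ is a negative power of $d$, but they do not
reach a fixed $t$. For instance, Amoroso and Viada \cite{AV} show that
the product of the heights of $j$ multiplicatively independent elements
of $K$ is at least $d^{-1}(1050\,j^5\log 3d)^{-j^2(j+1)^2}$. This limits
the rank of the elements of height at most $t$ only when
$\log(1/t)\geq(\log d)^{3/4}$.

We start by turning the counting problem into a packing problem, and we
summarize the translation in a short dictionary. We next show that the
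bound of Kabatiansky and Levenshtein persists, up to a controlled
factor, when a kernel of positive type is added to the inner product.
This allows us to keep four real coordinates at each archimedean
embedding and to discard the remaining modes of the Green function. We
deduce \eqref{intro2}, an exponential saving at all larger heights, and
a bound for covolumes of groups of units. We then prove \eqref{intro1},
and we show that the same bound with the constant $Cw_K$ is equivalent
to Lehmer's conjecture. The last section compares the results with
function fields and with random codes.

\section{A look at the product formula}

We fix here the notation and isolate the one arithmetic inequality on
which \eqref{intro2} depends.

\subsection{Heights}

For a place $v$ of $K$ let $d_v$ be the local degree, and let
$|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$.
The height of $x\in K^n$ is
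$$
h(x)=\frac1d\sum_v d_v\log\max\{1,|x_1|_v,\ldots,|x_n|_v\}.
$$
We set $N_{K,n}(t)=\#\{x\in K^n \,|\, h(x)\leq t\}$ and $N_K=N_{K,1}$.
These numbers are finite by Northcott's theorem. The letter $\sigma$
runs over the $d$ embeddings of $K$ in $\C$.

\subsection{The Green function and separated sets}

For $z,w\in\C$ we let
\begin{equation}\label{green}
g(z,w)=\log\frac{\max\{1,|z|\}\,\max\{1,|w|\}}{|z-w|},
\end{equation}
with the value $+\infty$ for $z=w$.

\begin{defn}
Let $\eta\geq0$. A finite set $X\subset K$ is $\eta$-separated if there
are real numbers $r_\sigma=r_{\bar\sigma}>0$ such that
\begin{equation}\label{sep}
\sum_\sigma g\big(\sigma(a)/r_\sigma,\ \sigma(b)/r_\sigma\big)\leq d\eta
\qquad\text{for all } a\neq b \text{ in } X.
\end{equation}
We write $F_K(\eta)$ for the supremum of the cardinalities of such sets.
\end{defn}

The function $F_K$ is nondecreasing. It controls the counting functions
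in all dimensions, by the usual device of fixing all coordinates but
one.

\begin{lem}\label{fibers}
For $t\geq0$ the following inequalities hold.
\begin{enumerate}
\item $N_K(t)\leq F_K(2t)$.
\item For $n\geq2$,
$$
N_{K,n}(t)\leq\sum_{y\in K^{n-1},\ h(y)\leq t}F_K\big(2t-h(y)\big).
$$
\end{enumerate}
\end{lem}

\proof Fix $y\in K^{n-1}$ and let
$r_v=\max\{1,|y_1|_v,\ldots,|y_{n-1}|_v\}$. For $n=1$ this means $r_v=1$
and $h(y)=0$. For $a\neq b$ in $K$ the product formula gives
$$
\sum_v d_v\log\frac{\max\{r_v,|a|_v\}\max\{r_v,|b|_v\}}{r_v\,|a-b|_v}
= d\,\big(h(y,a)+h(y,b)-h(y)\big).
$$
The finite places contribute nonnegative terms, by the ultrametric
inequality. The archimedean places contribute the left side of
\eqref{sep}. Hence the set $\{a\in K\,|\,h(y,a)\leq t\}$ is
$(2t-h(y))$-separated when $h(y)\leq t$. It is empty otherwise.
\endproof

\subsection{A dictionary}

Since $g\geq-\log2$, condition \eqref{sep} bounds each single term from
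above. The box principle at one place then gives
$F_K(\eta)=O(2^de^{d\eta})$, which accounts for the exponent in
\eqref{LM}. In coding theory this is the Singleton bound. The table
below indicates how we improve on it.

\medskip

\begin{center}
\begin{tabular}{|c|c|}
\hline
Embeddings of $K$ & Coordinates of a code \\
\hline
Elements of height at most $t$ & Codewords \\
\hline
Product formula & Minimum distance \\
\hline
Small height & Inner products at most $O(t)$ \\
\hline
Box principle at one place & Shortening \\
\hline
Positivity of the Green function & Delsarte's inequalities \\
\hline
\end{tabular}
\end{center}

\section{Positivity on spheres}

A real symmetric kernel is of \emph{positive type} if all its finite
principal submatrices are positive semidefinite. By Schur's theorem, a
pointwise product of such kernels is again of positive type.

\subsection{Gegenbauer polynomials}

Let $D\geq3$, and let $\mu$ be the law on $[-1,1]$ of the inner product
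of two independent uniform points of the unit sphere of $\R^D$. Let
$p_0=1,p_1,\ldots$ be the orthonormal polynomials of $\mu$, with
positive leading coefficients. We use three classical facts (see
\cite{DGS}, \cite{KL}).

\begin{itemize}
\item The kernel $p_i(\langle u,u'\rangle)$ is of positive type on the
sphere.
\item The number $p_i(1)^2$ is the dimension of the space of spherical
harmonics of degree $i$. In particular
$\sum_{i\leq k}p_i(1)^2\leq\binom{D+k}{k}$.
\item One has $s\,p_i(s)=b_{i+1}p_{i+1}(s)+b_ip_{i-1}(s)$, where $b_0=0$
and, for $i\geq1$,
$$
b_i=\Big(\frac{i}{2i+D-2}\cdot\frac{i+D-3}{2i+D-4}\Big)^{1/2}.
$$
\end{itemize}
For $1\leq i\leq D$ the two fractions are at least $i/(3D)$ and $1/2$,
so that
\begin{equation}\label{bk}
b_i\geq\sqrt{i/(6D)}.
\end{equation}
We say that a polynomial $f$ is of positive type if the kernel
$f(\langle u,u'\rangle)$ is.

\subsection{The test polynomial}

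The next lemma is the construction of \cite{MRRW} and \cite{KL}, in the
eigenvector form of \cite{BN}.

\begin{lem}\label{test}
For $1\leq k\leq D$ there are a polynomial $\phi$ and a number
$\lambda\geq\sqrt{k/(6D)}$ with the following properties.
\begin{enumerate}
\item The polynomials $\phi^2$, $\phi^2-1$ and $(s-\lambda)\phi^2$ are
of positive type.
\item $\phi(1)^2\leq\binom{D+k}{k}$.
\end{enumerate}
\end{lem}

\proof Let $J$ be the symmetric tridiagonal matrix of size $k+1$ with
zero diagonal and off-diagonal entries $b_1,\ldots,b_k$. Its largest
eigenvalue $\lambda$ has a unit eigenvector $(c_0,\ldots,c_k)$ with
$c_i\geq0$. The last $2\times2$ principal block shows that
$\lambda\geq b_k$, and \eqref{bk} applies. Put $\phi=\sum c_ip_i$.

(1) The polynomial $\phi$ is of positive type, hence so is $\phi^2$. The
recurrence gives $(s-\lambda)\phi=b_{k+1}c_k\,p_{k+1}$. Thus
$(s-\lambda)\phi^2$ is a product of two polynomials of positive type.
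The coefficient of $p_i$ in $\phi^2$ is $\int\phi^2p_i\,d\mu$. This is
the double integral over the sphere of a continuous kernel of positive
type, so it is nonnegative. For $i=0$ it equals $\sum c_i^2=1$. Hence
$\phi^2-1$ is of positive type.

(2) By the Cauchy--Schwarz inequality,
$\phi(1)^2\leq\sum_{i\leq k}p_i(1)^2$.
\endproof

\subsection{Perturbed codes}

The weight $\phi^2$ is both nonnegative and of positive type. For this
reason one can add to the inner product a kernel of positive type, of
arbitrary rank.

\begin{prop}\label{perturbed}
Let $1\leq k\leq D$ and $0<\epsilon\leq\frac12\sqrt{k/(6D)}$. Let
$(u_a)_{a\in X}$ be a nonempty finite family of unit vectors in $\R^D$,
and let $R$ be a kernel of positive type on $X$. Assume that
$\Psi(a,b)=\langle u_a,u_b\rangle+R(a,b)$ satisfies
$$
\Psi(a,b)\leq\epsilon\ \text{ for } a\neq b,\qquad \Psi(a,a)\leq L .
$$
Then
$$
\#X\leq\frac L\epsilon\binom{D+k}{k}.
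$$
\end{prop}

\proof Write $s_{ab}=\langle u_a,u_b\rangle$, take $\phi$ and $\lambda$
from Lemma \ref{test}, and consider
$$
S=\sum_{a,b\in X}\phi(s_{ab})^2\,\big(\Psi(a,b)-\epsilon\big).
$$
The terms with $a\neq b$ are nonpositive, so that
$S\leq \#X\cdot\phi(1)^2L$. We also have
$$
S=\sum_{a,b}\phi(s_{ab})^2R(a,b)
+\sum_{a,b}(s_{ab}-\lambda)\phi(s_{ab})^2
+(\lambda-\epsilon)\sum_{a,b}\phi(s_{ab})^2 .
$$
Each of the first two sums adds up the entries of a positive
semidefinite matrix, and is therefore nonnegative. The last sum is at
least $(\#X)^2$, because $\phi^2-1$ is of positive type. Since
$\lambda\geq2\epsilon$, we get $S\geq\epsilon\,(\#X)^2$. The result
follows from Lemma \ref{test} (2).
\endproof

\section{The first modes of the Green function}

We now bring the kernel \eqref{green} to the form required by
Proposition \ref{perturbed}.

\subsection{Reflection and regularization}

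We call $\{|z|\leq1\}$ and $\{|z|>1\}$ the two \emph{sides} of the
circle. We set $z^*=z$ on the first side and $z^*=1/\bar z$ on the
second, so that $|z^*|\leq1$. Directly from \eqref{green},
\begin{equation}\label{sides}
g(z,w)=\begin{cases}
-\log|z^*-w^*| & \text{if $z,w$ are on the same side,}\\[1mm]
-\log|1-z^*\overline{w^*}| & \text{otherwise.}
\end{cases}
\end{equation}
Let $e(z)\in\R^2$ be $(1,0)$ on the first side and $(0,1)$ on the
second, and put
$$
\omega(z)=\frac{1-|z^*|^2}{\sqrt8}\,e(z).
$$

\begin{defn}
For $0<\eta\leq1/200$ and $\rho=e^{-2\eta}$, the regularized Green
function is
$$
g_\eta(z,w)=-\log|1-\rho\,z^*\overline{w^*}|
+\langle\omega(z),\omega(w)\rangle .
$$
We let $\xi(z)=(\sqrt\rho\,z^*,\omega(z))\in\C\times\R^2=\R^4$.
\end{defn}

The term $\omega$ prevents $\xi(z)$ from becoming small when $z$ is far
from the circle. This will matter at large heights.

\begin{lem}\label{modes}
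The kernel $g_\eta$ has the following properties.
\begin{enumerate}
\item $g_\eta(z,w)\leq g(z,w)+\eta$ for $z\neq w$.
\item $g_\eta(z,w)-\langle\xi(z),\xi(w)\rangle$ is of positive type on
$\C$.
\item $\|\xi(z)\|^2\geq1/8$ and $g_\eta(z,z)\leq\log(1/\eta)+1/8$.
\end{enumerate}
\end{lem}

\proof (1) Put $u=z^*\overline{w^*}$. We first check that
\begin{equation}\label{minor}
g(z,w)\geq-\log|1-u|+\langle\omega(z),\omega(w)\rangle .
\end{equation}
On opposite sides this is an equality. On the same side one has
$$
|z^*-w^*|^2=|1-u|^2(1-q),\qquad
q=\frac{(1-|z^*|^2)(1-|w^*|^2)}{|1-u|^2}\in[0,1).
$$
Since $|1-u|\leq2$, we get
$-\frac12\log(1-q)\geq q/2\geq\langle\omega(z),\omega(w)\rangle$, which
proves \eqref{minor}. Next,
$$
|1-\rho u|^2-\rho\,|1-u|^2=(1-\rho)(1-\rho|u|^2)\geq0 .
$$
Thus $-\log|1-\rho u|\leq-\log|1-u|+\eta$, and (1) follows.

(2) The difference is the convergent series
$$
\sum_{l\geq2}\frac{\rho^l}{l}\,
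\Re\big((z^*)^l\,\overline{(w^*)^l}\big),
$$
and each term is of positive type.

(3) With $x=|z^*|^2$ one has
$$
\|\xi(z)\|^2=\rho x+\tfrac18(1-x)^2\geq\tfrac18+(\rho-\tfrac14)x
\geq\tfrac18 .
$$
The bound on the diagonal follows from
$1-\rho\geq2\eta-2\eta^2\geq\eta$.
\endproof

\subsection{The packing bound}

In the rest of the paper we set $C_0=5\cdot10^4$. We have not tried to
optimize the constants.

\begin{prop}\label{packing}
Let $m\geq1$ and $0<\eta\leq1/200$. Let $(z(a))_{a\in X}$ be a finite
family in $\C^m$ such that
\begin{equation}\label{code}
\sum_{i=1}^m g\big(z_i(a),z_i(b)\big)\leq m\eta
\qquad\text{for all } a\neq b .
\end{equation}
Then $\#X\leq\eta^{-4-C_0m\eta^2}$.
\end{prop}

\proof We may assume that $X$ is nonempty. Let $D=4m$ and
$$
x_a=m^{-1/2}\big(\xi(z_1(a)),\ldots,\xi(z_m(a))\big)\in\R^D .
$$
By Lemma \ref{modes} (3) we have $\|x_a\|^2\geq1/8$. Define
$$
u_a=\frac{x_a}{\|x_a\|},\qquad
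\Psi(a,b)=\frac1{m\,\|x_a\|\,\|x_b\|}
\sum_{i=1}^m g_\eta\big(z_i(a),z_i(b)\big).
$$
The kernel $\Psi(a,b)-\langle u_a,u_b\rangle$ is of positive type, by
Lemma \ref{modes} (2). Parts (1) and (3) of that lemma, together with
\eqref{code}, give
$$
\Psi(a,b)\leq16\eta\ \text{ for } a\neq b,\qquad
\Psi(a,a)\leq8\log(1/\eta)+1 .
$$
Take $k=\lceil24576\,m\eta^2\rceil$. Then $1\leq k\leq m$ and
$\frac12\sqrt{k/(6D)}\geq16\eta$. Proposition \ref{perturbed} yields
$$
\#X\leq\frac{8\log(1/\eta)+1}{16\eta}\binom{4m+k}{k}
\leq\eta^{-2}\Big(\frac{5em}{k}\Big)^k\leq\eta^{-2-2k}.
$$
Finally, $2k\leq2+C_0m\eta^2$.
\endproof

\section{Points of small height}

\subsection{The quadratic exponent}

We can now prove \eqref{intro2}.

\begin{thm}\label{quadratic}
For every number field $K$ of degree $d$ and every $0<t\leq1/400$, one
has
$$
N_K(t)\leq t^{-4}\exp\big(2\cdot10^5\,d\,t^2\log(1/t)\big).
$$
\end{thm}

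\proof By Lemma \ref{fibers}, $N_K(t)\leq F_K(2t)$. Proposition
\ref{packing}, with $m=d$ and $\eta=2t$, bounds the right side by
$(2t)^{-4-4C_0dt^2}\leq t^{-4-4C_0dt^2}$.
\endproof

\subsection{Shortening and large heights}

The box principle at one place reduces any value of $\eta$ to a small
one. The saving obtained above then carries over to all heights. We set
$\eta_0=10^{-8}$, so that
\begin{equation}\label{eta0}
9\,C_0\,\eta\log(1/\eta)<1/2\qquad\text{for } 0<\eta\leq\eta_0 .
\end{equation}

\begin{prop}\label{short}
Let $d\geq3$, $\eta>0$ and $\theta=\min\{\eta,\eta_0\}$. Then
$$
F_K(\eta)\leq32\,\theta^{-4}\,e^{-d\theta/2}\,e^{d\eta}.
$$
\end{prop}

\proof For $\eta\leq\eta_0$, Proposition \ref{packing} and \eqref{eta0}
give $F_K(\eta)\leq\eta^{-4}e^{d\eta/2}$, as required.

Assume that $\eta>\eta_0$, and let $X$ be $\eta$-separated. Write
$z_\sigma(a)=\sigma(a)/r_\sigma$. Choose an embedding $\tau$, and let
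$\nu=1$ if $\tau$ is real and $\nu=2$ otherwise. Define $\delta\in(0,1)$
by
$$
\delta^{-\nu}=e^{d(\eta-\eta_0)} .
$$
The points $z_\tau(a)^*$ lie in $[-1,1]^\nu$. This set can be
partitioned into $\lceil2\sqrt\nu/\delta\rceil^\nu\leq16\,\delta^{-\nu}$
cells of diameter at most $\delta$. Sort the elements $a\in X$ by the
side of $z_\tau(a)$ and the cell of $z_\tau(a)^*$. There are at most
$32\,e^{d(\eta-\eta_0)}$ classes.

Let $a\neq b$ belong to one class. By \eqref{sides}, each of the $\nu$
embeddings in $\{\tau,\bar\tau\}$ contributes at least $\log(1/\delta)$
to \eqref{sep}. The remaining $m=d-\nu$ embeddings therefore contribute
at most $d\eta_0\leq3\eta_0m$ in total. By Proposition \ref{packing} and
\eqref{eta0}, the class has at most
$$
(3\eta_0)^{-4-9C_0m\eta_0^2}\leq\eta_0^{-4}\,e^{d\eta_0/2}
$$
elements. We conclude by multiplying by the number of classes.
\endproof

In particular, for $t\geq\eta_0/2$ the factor $68\,d\log d$ in
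\eqref{LM} can be replaced by one that decays exponentially with $d$.

\subsection{Groups of units}

Bertrand \cite{Be} raised the problem of bounding from below the
Euclidean covolumes of subgroups of the unit lattice; see \cite{AD2} for
the results that follow from lower bounds for heights. Theorem
\ref{quadratic} gives a bound that is of interest when the rank is close
to the degree. For a unit $u$ of $K$ let
$\ell(u)=(\log|\sigma(u)|)_\sigma\in\R^d$.

\begin{cor}
There is an absolute constant $c>0$ with the following property. If
$\Gamma$ is a group of units of $K$ of rank $j\geq\max\{1,\log d\}$, then
the Euclidean covolume $V$ of $\ell(\Gamma)$ in its real span satisfies
$$
V^{1/j}\geq\frac{c}{\sqrt{\log(ed/j)}} .
$$
\end{cor}

\proof Let $L=\log(ed/j)$, so that $1\leq L\leq2j$, and let
$t=\frac1{400}\sqrt{j/(dL)}$. Then $\log(1/t)\leq7L$, and Theorem
\ref{quadratic} gives
$$
\log N_K(t)\leq28L+9j\leq65j .
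$$
A ball of radius $t\sqrt d$ in dimension $j$ contains a cube of side
$2t\sqrt{d/j}=1/(200\sqrt L)$. By averaging, some translate of the ball
contains at least $(200\sqrt L)^{-j}/V$ points of $\ell(\Gamma)$. After
subtracting one of them, we obtain as many lattice points of norm at
most $2t\sqrt d$. They come from units of height at most $t$, since
$$
h(u)=\frac{\|\ell(u)\|_1}{2d}\leq\frac{\|\ell(u)\|_2}{2\sqrt d}.
$$
Thus $(200\sqrt L)^{-j}/V\leq e^{65j}$.
\endproof

With \eqref{LM} in place of Theorem \ref{quadratic}, this argument gives
only $V^{1/j}\geq c\sqrt{j/d}$.

\section{The optimal constant}

For large $d$, Proposition \ref{short} needs no factor in front of
$e^{d\eta}$ once $\eta\geq d^{-2/3}$. The best uniform constant is thus
decided by the smaller heights.

\subsection{The range of rank one}

We use two published theorems. In both, $c_1,c_2,\kappa$ are absolute
positive constants.

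\begin{itemize}
\item (Amoroso--David \cite{AD}; explicit form in \cite{AV}.) If
$\alpha,\beta$ are multiplicatively independent elements of a number
field of degree $d$, then
\begin{equation}\label{AD}
h(\alpha)\,h(\beta)\geq c_1\,d^{-1}(\log3d)^{-\kappa}.
\end{equation}
\item (Amoroso--Zannier \cite{AZ}.) Let $E/\Q$ be an abelian extension.
If $\alpha\neq0$ is an algebraic number which is not a root of unity,
and $d'=[E(\alpha):E]$, then
\begin{equation}\label{AZ}
h(\alpha)\geq\frac{c_2}{d'\,(\log2d')^{13}} .
\end{equation}
\end{itemize}

We fix an absolute constant $d_0\geq3$ such that, for all $d\geq d_0$,
\begin{equation}\label{d0}
d^{-2/3}\leq\eta_0,\qquad 32\,d^{8/3}e^{-d^{1/3}/2}\leq1,\qquad
d^{-1/3}<c_1(\log3d)^{-\kappa}.
\end{equation}

\begin{lem}\label{rankone}
Let $d\geq d_0$ and $0\leq t<d^{-2/3}$. Let $h_K$ be the least positive
height of an element of $K$. Then
$$
N_K(t)\leq w_K+1+\frac{2w_K\,t}{h_K}.
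$$
\end{lem}

\proof By \eqref{AD} and \eqref{d0}, any two nonzero elements of height
at most $t$ are multiplicatively dependent. There are finitely many such
elements, so their classes modulo roots of unity generate a cyclic
group. If it is trivial, then $N_K(t)=w_K+1$. Otherwise let
$\alpha\in K^*$ represent a generator. Every nonzero element of height
at most $t$ is then of the form $\zeta\alpha^i$, with $\zeta$ a root of
unity in $K$ and $|i|\leq t/h(\alpha)\leq t/h_K$.
\endproof

\subsection{The uniform bound}

The next statement passes from this range to all heights and all
dimensions.

\begin{prop}\label{reduce}
There is an absolute constant $C_1$ with the following property. Let
$d\geq3$ and $A\geq C_1$. If $d\geq d_0$, assume also that
\begin{equation}\label{Acond}
A\geq w_K+1\qquad\text{and}\qquad A\geq\frac{2w_K}{d\,h_K}.
\end{equation}
Then $N_{K,n}(t)\leq A^ne^{(n+1)dt}$ for all $n\geq1$ and $t\geq0$.
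\end{prop}

\proof Let $B=32\,\eta_0^{-4}e^{d_0\eta_0}$ and $C_1=2B$. Put
$t_0=d^{-2/3}$ if $d\geq d_0$, and $t_0=0$ otherwise. We have
\begin{equation}\label{FB}
F_K(\eta)\leq B\,e^{d\eta}\qquad\text{for all } \eta\geq t_0 .
\end{equation}
For $d\geq d_0$ this follows from Proposition \ref{short} and
\eqref{d0}, since $\theta\geq d^{-2/3}$. For $d<d_0$ it follows from
$F_K(\eta)\leq F_K(\eta+\eta_0)$ and the same proposition.

Suppose first that $t<t_0$. Lemma \ref{rankone} and \eqref{Acond} give
$N_K(t)\leq A(1+dt)\leq Ae^{dt}$. The height of a point bounds the
heights of its coordinates, so that
$N_{K,n}(t)\leq N_K(t)^n\leq A^ne^{ndt}$ for every $n$.

For $t\geq t_0$ we argue by induction on $n$. The case $n=1$ follows
from Lemma \ref{fibers} (1) and \eqref{FB}. Let $n\geq2$, and assume the
result in dimension $n-1$ for all heights. Partial summation gives
\begin{align*}
\sum_{y\in K^{n-1},\ h(y)\leq t}e^{-dh(y)}
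&=e^{-dt}N_{K,n-1}(t)+d\int_0^te^{-dx}N_{K,n-1}(x)\,{\rm d}x\\
&\leq A^{n-1}\Big(1+\frac1{n-1}\Big)e^{(n-1)dt}.
\end{align*}
Since $2t-h(y)\geq t\geq t_0$, Lemma \ref{fibers} (2) and \eqref{FB}
show that
$$
N_{K,n}(t)\leq Be^{2dt}\cdot2A^{n-1}e^{(n-1)dt}\leq A^ne^{(n+1)dt}.
$$
\endproof

We obtain the following result.

\begin{thm}\label{uniform}
There is an absolute constant $C$ such that, for every number field $K$
of degree $d\geq3$, every $n\geq1$ and every $t\geq0$,
$$
N_{K,n}(t)\leq\max\{w_K+1,\ C(\log d)^{14}\}^n\ e^{(n+1)dt}.
$$
When $w_K+1\geq C(\log d)^{14}$, equality holds at $t=0$.
\end{thm}

\proof The roots of unity of $K$ generate an abelian subfield $E$ of
degree $\varphi(w_K)$. Every element of $K$ has degree at most
$d/\varphi(w_K)$ over $E$. Hence \eqref{AZ} gives
$$
\frac{2w_K}{d\,h_K}\leq
\frac2{c_2}\,\frac{w_K}{\varphi(w_K)}\,(\log2d)^{13}.
$$
One has $w_K\leq2\varphi(w_K)^2\leq2d^2$, and therefore
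$w_K/\varphi(w_K)=O(\log d)$. We can thus apply Proposition \ref{reduce}
with $A=\max\{w_K+1,C(\log d)^{14}\}$, for $C$ large enough. The last
statement is Kronecker's theorem.
\endproof

\begin{cor}
Let $A(d)$ be the least number such that
$N_{K,n}(t)\leq A(d)^ne^{(n+1)dt}$ for all fields $K$ of degree $d$, all
$n\geq1$ and all $t\geq0$. Then, with $\gamma$ Euler's constant,
$$
\limsup_{d\to\infty}\frac{A(d)}{d\log\log d}=e^\gamma .
$$
The same holds if one restricts to any single value of $n$.
\end{cor}

\proof By Landau's theorem, the quotient
$w/(\varphi(w)\log\log\varphi(w))$ has upper limit $e^\gamma$ as
$w\to\infty$. Since $\varphi(w_K)\leq d$, Theorem \ref{uniform} gives
the upper bound. The cyclotomic fields, with $t=0$, give the lower
bound.
\endproof

\subsection{Lehmer's conjecture}

For fields with few roots of unity, the term $C(\log d)^{14}$ reflects
the present state of Lehmer's problem.

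\begin{prop}
The two statements below are equivalent.
\begin{enumerate}
\item There is $c>0$ such that $h(\alpha)\geq c/[\Q(\alpha):\Q]$ for
every nonzero algebraic number $\alpha$ which is not a root of unity.
\item There is $C>0$ such that $N_{K,n}(t)\leq(Cw_K)^ne^{(n+1)dt}$ for
every $K$ of degree $d\geq3$, every $n\geq1$ and every $t\geq0$.
\end{enumerate}
\end{prop}

\proof If (1) holds then $d\,h_K\geq c$, and Proposition \ref{reduce}
applies with $A=Cw_K$, where $C=\max\{C_1,2,2/c\}$.

Assume (2). By Northcott's theorem it suffices to treat $\alpha$ of
degree $d\geq3$. Let $K=\Q(\alpha)$. The elements $\zeta\alpha^i$, with
$\zeta$ a root of unity in $K$ and $0\leq i\leq1/(d\,h(\alpha))$, are
distinct and have height at most $1/d$. Hence
$$
\frac{w_K}{d\,h(\alpha)}\leq N_K(1/d)\leq Ce^2w_K ,
$$
which gives (1).
\endproof

\section{Two comparisons}

\subsection{Function fields}

Theorem \ref{quadratic} has no analog in positive characteristic. The
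field $\F_q(T)$ has degree $d$ over $\F_q(T^d)$, and the corresponding
normalized height is $h(f)=(\deg f)(\log q)/d$. There are exactly
$q^{2k+1}$ rational functions of degree at most $k$. At
$t=k(\log q)/d$ the count is therefore $q\,e^{2dt}$, and the linear
exponent is attained at all scales. The saving for number fields comes
from the archimedean places.

\subsection{Random codes}

The exponent in Proposition \ref{packing} is optimal up to the factor
$\log(1/\eta)$. If $z,w$ are independent uniform points of the unit
circle, then $g(z,w)=-\log|z-w|$ has mean zero, and $\exp(|g|/2)$ is
integrable. By Chernoff's inequality, two independent uniform points of
the $m$-dimensional torus violate \eqref{code} with probability at most
$e^{-cm\eta^2}$, for $0<\eta\leq1$ and an absolute $c>0$. A union bound
then gives a family of $\lfloor e^{cm\eta^2/2}\rfloor$ points satisfying
\eqref{code}.

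These points need not come from a number field. They show that a higher
power of $t$ in the exponent of Theorem \ref{quadratic} would require
arithmetic information beyond the inequality \eqref{code} on pairs.

\begin{thebibliography}{99}

\bibitem{AD} F.~Amoroso, S.~David, {\em Le probl\`eme de Lehmer en
dimension sup\'erieure}, J. Reine Angew. Math. 513 (1999) 145--179.

\bibitem{AD2} F.~Amoroso, S.~David, {\em Covolumes, unit\'es,
r\'egulateur: conjectures de D.~Bertrand et F.~Rodriguez-Villegas},
Ann. Math. Qu\'ebec 45 (2021) 1--18.

\bibitem{AV} F.~Amoroso, E.~Viada, {\em Small points on rational
subvarieties of tori}, Comment. Math. Helv. 87 (2012) 355--383.

\bibitem{AZ} F.~Amoroso, U.~Zannier, {\em A relative Dobrowolski lower
bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
29 (2000) 711--727.

\bibitem{Ba} M.~Baker, {\em A lower bound for average values of
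dynamical Green's functions}, Math. Res. Lett. 13 (2006) 245--257.

\bibitem{BN} A.~Barg, D.~Nogin, {\em Spectral approach to linear
programming bounds on codes}, Probl. Inf. Transm. 42 (2006) 77--89.

\bibitem{Be} D.~Bertrand, {\em Duality on tori and multiplicative
dependence relations}, J. Austral. Math. Soc. Ser. A 62 (1997) 198--216.

\bibitem{DGS} P.~Delsarte, J.M.~Goethals, J.J.~Seidel, {\em Spherical
codes and designs}, Geom. Dedicata 6 (1977) 363--388.

\bibitem{FRL} C.~Favre, J.~Rivera-Letelier, {\em \'Equidistribution
quantitative des points de petite hauteur sur la droite projective},
Math. Ann. 335 (2006) 311--361.

\bibitem{HV} H.A.~Helfgott, A.~Venkatesh, {\em Integral points on
elliptic curves and $3$-torsion in class groups}, J. Amer. Math. Soc. 19
(2006) 527--550.

\bibitem{KL} G.A.~Kabatiansky, V.I.~Levenshtein, {\em Bounds for
packings on a sphere and in space}, Probl. Inf. Transm. 14 (1978) 1--17.

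\bibitem{LM} T.~Loher, D.~Masser, {\em Uniformly counting points of
bounded height}, Acta Arith. 113 (2004) 277--297.

\bibitem{MRRW} R.J.~McEliece, E.R.~Rodemich, H.~Rumsey, L.R.~Welch,
{\em New upper bounds on the rate of a code via the
Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory 23
(1977) 157--166.

\bibitem{Sc} S.H.~Schanuel, {\em Heights in number fields}, Bull. Soc.
Math. France 107 (1979) 433--449.

\bibitem{Sch} W.M.~Schmidt, {\em Northcott's theorem on heights I. A
general estimate}, Monatsh. Math. 115 (1993) 169--181.

\end{thebibliography}

\end{document}
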